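\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NZ}{\operatorname{NZ}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Almost linearly many real zeros of the partial sums of a cosine series with coefficients in a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix non-negative integers $n_1<n_2<\cdots$, and let $C_N(t)=\sum_{j=1}^N\cos(n_jt)$. Conrey asked how quickly the number of real zeros of $C_N$ grows. Littlewood had suggested that it is never much less than $N$. We prove that, whatever the sequence is, $C_N$ has at least
$$\frac{N}{\log N\,(\log\log N)^{3+\eps}}$$
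sign changes in a period for infinitely many $N$. We also give one explicit sequence for which $C_N$ has $O(N(\log\log N)^2/\log N)$ zeros in a period for all large $N$. Thus, for a fixed sequence and in the sense of the upper limit, Littlewood's suggestion is wrong by a factor of exactly $(\log N)^{1+o(1)}$ in the worst case. The lower bound holds in every arc for the partial sums of any cosine series whose coefficients lie in a finite set of real numbers and are not eventually periodic. No integrality is needed. When the coefficients are integers we show in addition that, for infinitely many $x$, every partial sum of degree at least $x$ has at least $x/(20\log^2x)$ sign changes.
\end{abstract}

\section{Introduction and Notation.}

The real zeros of a cosine polynomial correspond to the unimodular zeros of a self-reciprocal algebraic polynomial. How few of them there can be under restrictions on the coefficients is an old question. We recall only the work closest to this paper, and refer to \cite{Erd2} for more.

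We identify $t\in\T:={\mathbb R}/2\pi{\mathbb Z}$ with $z=e^{it}$, and $m$ denotes the Lebesgue measure on $\T$ with $m(\T)=1$. Let $T$ be a real trigonometric polynomial. We write $\NZ(T)$ for the number of its zeros in $\T$, with multiplicities. We write $\NZ^*(T,I)$ for the number of its sign changes in an open arc $I$, and $\NZ^*(T):=\NZ^*(T,\T)$. Given a sequence $(a_j)_{j\ge0}$ in a finite set $S\subset{\mathbb R}$, we put $M:=\max\{|s|:s\in S\}$ and
$$T_n(t):=\sum_{j=0}^na_j\cos(jt)\,,\qquad f(z):=\sum_{j=0}^\infty a_jz^j\,.$$
Given non-negative integers $n_1<n_2<\cdots$, we put
$$C_N(t):=\sum_{j=1}^N\cos(n_jt)\,.$$

In Problem 22 of \cite{Lit}, Littlewood asked for a lower bound on $\NZ(C_N)$ and proposed ``possibly $N-1$, or not much less''. Conrey later asked for the rate at which $\NZ(C_N)$ tends to infinity, see \cite{BEFL,Erd2}. These questions have two forms.

In the first form the frequencies may be chosen anew for each $N$. Borwein, Erd\'elyi, Ferguson, and Lockhart \cite{BEFL} showed that Littlewood's proposal then fails. Konyagin \cite{Kon2} and Ju\v skevi\v cius and Sahasrabudhe \cite{JS} reduced their upper bound to $O((N\log N)^{2/3})$. Erd\'elyi \cite{Erd1} and Sahasrabudhe \cite{Sah} proved that the minimum tends to infinity. The lower bound $(\log\log\log N)^{1/2-o(1)}$ of \cite{Sah} was raised to $(\log\log\log N)^{1-o(1)}$ by Erd\'elyi \cite{Erd2}, and to $(\log\log N)^{1-o(1)}$ by Bedert \cite{Bed2}. These quantitative bounds depend on the coefficients being integers. Bedert \cite{Bed1} also proved that the number of zeros tends to infinity when all coefficients are $\pm1$.

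In the second form one infinite sequence is fixed and its partial sums are studied. The basic result is due to Borwein and Erd\'elyi \cite{BE}. We state it in the corrected form given in \cite{Erd2}.

\begin{thm}\label{BE}
If $S\subset{\mathbb R}$ is finite and $(a_j)\subset S$ is not eventually periodic, then $\NZ(T_n)\to\infty$.
\end{thm}

Some hypothesis is needed here. As observed in \cite{Erd1,Erd2}, the sums
\begin{equation}\label{two}
\cos t+\sum_{j=0}^n(-1)^j\cos((2j+1)t)=\cos t+\frac{1+(-1)^n\cos((2n+2)t)}{2\cos t}
\end{equation}
have only two zeros in $\T$. Theorem \ref{BE} gives no rate. To our knowledge, the only rates available for a general fixed sequence, even along a subsequence of the degrees, were those inherited from the first form of the problem.

This paper concerns the second form. We determine, up to a power of $\log\log n$, the slowest possible growth of the number of zeros in the sense of the upper limit. We do not improve the bounds for the minimum in the first form.

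Three known results will be used. The first is the inequality of McGehee, Pigno, and Smith \cite{MPS}. It contains Littlewood's $L^1$ conjecture, which was also proved by Konyagin \cite{Kon1}.

\begin{thm}\label{MPS}
There is an absolute constant $c_0>0$ such that, for all integers $\lambda_1<\cdots<\lambda_n$ and all complex numbers $b_j$,
$$\int_\T\Big|\sum_{j=1}^nb_je^{i\lambda_jt}\Big|\,dm\ge c_0\sum_{j=1}^n\frac{|b_j|}{j}\,.$$
\end{thm}

The second is Esseen's inequality \cite{Ess}.

\begin{thm}\label{Ess}
There is an absolute constant $C$ such that every real random variable $U$ satisfies
$$\sup_{x\in{\mathbb R}}{\mathbb P}(x\le U\le x+1)\le C\int_{-1}^1|{\mathbb E}e^{iyU}|\,dy\,.$$
\end{thm}

The third combines theorems of Adamyan, Arov, and Krein and of Kronecker, see Chapters 1 and 4 of \cite{Pel}.

\begin{thm}\label{AAK}
Suppose the Hankel matrix $\Gamma=(b_{i+j-1})_{i,j\ge1}$ is bounded on $\ell^2$ and lies within distance $\eta$, in operator norm, of an operator of rank at most $d$. Then $\Gamma$ lies within distance $\eta$ of a Hankel matrix $(c_{i+j-1})_{i,j\ge1}$ of rank at most $d$. The series $\sum_{j\ge1}c_jz^j$ is then a rational function of degree at most $d$ with no poles in the closed unit disk.
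\end{thm}

\section{New Results.}

Our main result shows that almost linearly many zeros occur, and that they occur in every arc.

\begin{thm}\label{main}
Let $S\subset{\mathbb R}$ be finite, and suppose $(a_j)\subset S$ is not eventually periodic. Then, for every non-empty open arc $I$ and every $\eps>0$,
\begin{equation}\label{lower}
\limsup_{n\to\infty}\ \NZ^*(T_n,I)\,\frac{\log n\,(\log\log n)^{3+\eps}}{n}=\infty\,.
\end{equation}
\end{thm}

For the whole circle, the only possible exceptions resemble \eqref{two}, whose coefficients are eventually $\sin(\pi j/2)$.

\begin{cor}\label{odd}
Let $S\subset{\mathbb R}$ be finite and $(a_j)\subset S$. Suppose there is no odd periodic function $g$ on ${\mathbb Z}$ with $a_j=g(j)$ for all large $j$. Then \eqref{lower} holds with $I=\T$. This applies, in particular, whenever $0\notin S$.
\end{cor}

\begin{cor}\label{conrey}
For every infinite sequence $0\le n_1<n_2<\cdots$ of integers and every $\eps>0$, there are infinitely many $N$ such that
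$$\NZ^*(C_N)\ge\frac{n_N}{\log n_N\,(\log\log n_N)^{3+\eps}}\,.$$
The same is true with $N$ in place of $n_N$ on the right-hand side.
\end{cor}

The power of the logarithm in these results cannot be lowered for any $S$ with at least two elements.

\begin{thm}\label{example}
Let $u\ne v$ be real numbers, and let
$$B:=\{(j^6+i)\,((j-1)!)^{12}:\ j\ge2,\ 0\le i<j\}\,.$$
Put $a_j:=v$ for $j\in B$, and $a_j:=u$ otherwise. Then $(a_j)$ is not eventually periodic, and
$$\NZ(T_n)=O\left(\frac{n(\log\log n)^2}{\log n}\right)\,.$$
In particular, if $n_1<n_2<\cdots$ are the non-negative integers outside $B$, then $\NZ(C_N)=O(N(\log\log N)^2/\log N)$.
\end{thm}

Theorem \ref{main} does not say that the zeros, once present, remain. For integer coefficients we can prove this at the cost of one more logarithm. The result is a quantitative form of Theorem \ref{BE}.

\begin{thm}\label{stay}
Let $S\subset{\mathbb Z}$ be finite, and let $(a_j)\subset S$ satisfy the hypothesis of Corollary \ref{odd}. Then there are infinitely many integers $x$ such that
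$$\NZ^*(T_n)\ge\frac{x}{20\log^2x}\qquad\text{for every }n\ge x\,.$$
\end{thm}

We comment on the proofs and their sources. In \cite{Sah} and \cite{Erd2}, a cosine polynomial is multiplied by the polynomial of least degree having the same sign changes. The modulus of that multiplier can vary exponentially with the number of sign changes. Lemma \ref{sign} supplies a multiplier with exactly the required signs whose modulus is at most $1$, and close to $1$ on most of $\T$. It is built from a variant of Newman's rational approximation \cite{New} and a Christoffel function. Such multipliers can be combined over all dyadic scales, and this gives bounds for the partial sums on a set of positive measure (Lemma \ref{persist}).

Periodicity is then deduced in Lemma \ref{szego}, a relative of the theorems of Szeg\H o \cite{Sze} and of Duffin and Schaeffer \cite{DS}. The use of limits of translates of the coefficient sequence, and the idea that their past determines their future, are taken from Agmon \cite{Agm} and from Breuer and Simon \cite{BS}. Lemma \ref{KO} is a version of the Khinchin--Ostrowski theorem, see \cite{HJ}. The proof of Theorem \ref{stay} is independent of all this. It makes quantitative the rationality criteria of Salem \cite{Sal} and Cantor \cite{Can}.

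\section{Lemmas.}

The first five lemmas lead to Theorem \ref{main}.

\begin{lem}\label{sign}
Let $N\ge1$ be an integer and $0<\eps\le1/2$. Let $\sigma:\T\to\{-1,1\}$ be a step function with at most $\eps N$ jumps. Then there is a real trigonometric polynomial $Q$ of degree at most $N$ such that $0\le\sigma Q\le1$ away from the jumps, and
$$\int_\T(1-|Q|)\,dm\le c_1\,\eps\log^2(1/\eps)$$
with an absolute constant $c_1$.
\end{lem}

\textbf{Proof of Lemma \ref{sign}.}\\
If $\sigma$ is constant, take $Q=\sigma$. Otherwise the set $A=\{\sigma=-1\}$ consists of $d$ arcs $(\alpha_l,\beta_l)$, where $1\le d\le\eps N/2$. For $|z|<1$ let
$$h(z):=\exp\left(i\pi\int_A\frac{e^{it}+z}{e^{it}-z}\,dm(t)\right)=\prod_{l=1}^de^{-i(\beta_l-\alpha_l)/2}\,\frac{e^{i\beta_l}-z}{e^{i\alpha_l}-z}\,.$$
This is a rational function of degree $d$. We have $|h(0)|=1$ and $0<\arg h<\pi$ in the unit disk. On $\T$, away from the jumps, $h$ is real and has the sign $\sigma$. The functions $e^{\mp i\pi/4}h^{\pm1/2}$ have arguments in $(-\pi/4,\pi/4)$. Hence the mean value property and Fatou's lemma give $\int|h|^{\pm1/2}\,dm\le\sqrt2$. With $L:=\lceil\log_2(1/\eps)\rceil$ it follows that
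\begin{equation}\label{cheb}
m\{|h|\notin[4^{-L},4^L]\}\le2\sqrt2\cdot2^{-L}\le3\eps\,.
\end{equation}

Define
$$\psi(x):=\prod_{j=-2L}^{2L}\left(\frac{x-2^j}{x+2^j}\right)^{2L}\,,\qquad r(x):=\frac{1-\psi(x)}{1+\psi(x)}\,.$$
Since $\psi(-x)=1/\psi(x)$, the function $r$ is odd. Its degree is at most $10L^2$. For $x\ge0$ we have $0\le\psi(x)\le1$, so $0\le r(x)\le1$. If $4^{-L}\le x\le4^L$, then one of the fractions in the product has modulus at most $1/3$, so $r(x)\ge1-2\cdot9^{-L}\ge1-2\eps$. By \eqref{cheb}, the function $G:=r\circ h$ satisfies
$$0\le\sigma G\le1\,,\qquad\int_\T(1-|G|)\,dm\le5\eps\,.$$
Write $G=U/V$, where $U$ and $V$ are polynomials of degree at most $D:=10L^2d\le5L^2\eps N$.

If $D>N$, then $5L^2\eps>1$, and $Q=0$ will do. Suppose $D\le N$. Choose polynomials $R_0,\ldots,R_{N-D}$ of degree at most $N-D$ so that the products $VR_j$ are orthonormal in $L^2(m)$. Put
$$W:=\frac1{N+1}\sum_{j=0}^{N-D}|VR_j|^2\,.$$
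The $VR_j$ can be completed to an orthonormal basis of the polynomials of degree at most $N$. On $\T$ the squared moduli of the elements of any such basis add up to $N+1$. Hence $0\le W\le1$, while $\int(1-W)\,dm=D/(N+1)$. Finally,
$$Q:=GW=\frac1{N+1}\sum_{j=0}^{N-D}UR_j\,\overline{VR_j}$$
is a real trigonometric polynomial of degree at most $N$. It satisfies $0\le\sigma Q\le1$ and $\int(1-|Q|)\,dm\le5\eps+5L^2\eps$.
\qed

\begin{lem}\label{persist}
Let $(a_j)$ be a bounded real sequence, and let $I$ be a non-empty open arc. Let $\eps_k\in(0,1/2]$ satisfy $\sum_k\eps_k\log^2(1/\eps_k)<\infty$. Suppose that, for all large $k$,
$$\NZ^*(T_n,I)+2\le\eps_k2^{k-5}\,,\qquad2^k\le n<2^{k+1}\,.$$
Then there are a compact set $E$ with $m(E)>0$ and a number $H>0$ such that
\begin{equation}\label{P}
\limsup_{i\to\infty}\int_F\min\{|T_{y_i}-T_{x_i}|,R\}\,dm\le H\,m(F)
\end{equation}
for every measurable $F\subset E$, every $R>0$, and all integer sequences $y_i\ge x_i\to\infty$.
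\end{lem}

\textbf{Proof of Lemma \ref{persist}.}\\
Let $k$ be large and $2^k\le n<2^{k+1}$. Apply Lemma \ref{sign} with $N=2^{k-5}$ to a step function that agrees with the sign of $T_n$ on $I$ and equals $1$ elsewhere. We obtain $Q_n$ of degree at most $2^{k-5}$ such that $|Q_n|\le1$, $Q_nT_n\ge0$ on $I$, and
$$\int_\T(1-|Q_n|)\,dm\le\delta_k:=c_1\eps_k\log^2(1/\eps_k)\,.$$
Fix a large $k_0$ with $2\sum_{k\ge k_0}\delta_k<m(I)$. For $k\ge k_0$ and $2^k\le n<2^{k+1}$ put
$$V_k:=\prod_{j=k_0}^{k-1}Q_{2^j}^2\,,\qquad W_n:=V_k|Q_n|\,,\qquad W:=\prod_{j=k_0}^\infty Q_{2^j}^2\,.$$
Then $W_n\to W$ in $L^1(m)$. Since $\int(1-W)\,dm<m(I)$, the function $W$ is positive on a subset of $I$ of positive measure. For $k>k_0$ we also have
\begin{equation}\label{mono}
W_n\le V_k\le W_{2^{k-1}}\,.
\end{equation}

Let $\phi\ge0$ be a smooth function with compact support in $I$, and put
$$J_n(\phi):=\int_\T\phi W_n|T_n|\,dm=\int_\T\phi V_kQ_nT_n\,dm\,.$$
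The degree of $V_kQ_n$ is less than $2^{k-3}$. Hence $V_kQ_n(T_n-T_{2^{k-1}})$ has no frequencies in $[-2^{k-2},2^{k-2}]$, and its maximum modulus is $O(2^k)$. The Fourier coefficients of $\phi$ decay rapidly, so \eqref{mono} gives
$$J_n(\phi)=\int_\T\phi V_kQ_nT_{2^{k-1}}\,dm+O_\phi(2^{-k})\le J_{2^{k-1}}(\phi)+O_\phi(2^{-k})\,.$$
Thus the non-negative sequence $J_{2^k}(\phi)$ converges. Its limit defines a positive linear functional of $\phi$, so it equals $\int\phi\,d\mu$ for a locally finite positive measure $\mu$ on $I$. The same inequality shows that $\limsup_nJ_n(\phi)\le\int\phi\,d\mu$.

Let $\mu'$ be the density of the absolutely continuous part of $\mu$. Choose $H>0$ and a compact set $E\subset I$ of positive measure on which $W>0$ and $2\mu'\le HW$. Put $g_i:=\min\{|T_{y_i}-T_{x_i}|,R\}$, and let $g$ be the weak$^*$ limit in $L^\infty$ of any subsequence. We have
$$\int_\T\phi\min\{W_{x_i},W_{y_i}\}\,g_i\,dm\le J_{x_i}(\phi)+J_{y_i}(\phi)\,,$$
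and therefore $\int\phi Wg\,dm\le2\int\phi\,d\mu$. As $\phi$ is arbitrary, $Wg\le2\mu'$ almost everywhere on $I$. So $g\le H$ almost everywhere on $E$, which proves \eqref{P}.
\qed

\medskip
By a partial sum of a polynomial $\sum_jb_jz^j$ we mean a sum $\sum_{j\le l}b_jz^j$.

\begin{lem}\label{KO}
Let $E\subset\T$ be compact with $m(E)>0$, and let $H>0$. Let $(g_n)$ be a sequence of polynomials all of whose partial sums are bounded by $H$ on $E$. Then $g_n\to0$ coefficientwise if and only if $g_n\to0$ weakly in $L^2(E)$.
\end{lem}

\textbf{Proof of Lemma \ref{KO}.}\\
Let $P_z$ be the Poisson kernel, $\omega(z):=\int_EP_z\,dm$, and $\Omega:=\{|z|<1:\omega(z)>1/2\}$. The elementary estimate $\omega(z)\le C(1-|z|)/\operatorname{dist}(z,E)$ shows that each $z\in\Omega$ is within $2C(1-|z|)$ of $E$. Let $g$ be a polynomial whose partial sums are bounded by $2H$ on $E$. Abel summation gives $|g(z)|\le2H|\zeta-z|/(1-|z|)$ for $\zeta\in E$. Hence $|g|\le C_0/2$ on $\Omega$, where $C_0$ depends only on $H$.

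For $\lambda>0$ consider the function that equals
$$\big(\log(|g|/C_0)+\lambda(2\omega-1)\big)^+$$
on $\Omega$ and equals $0$ on the rest of the disk. It vanishes near every point where $\omega\le1/2$, so it is a bounded subharmonic function in the disk. Its radial limits are $\log^+(e^\lambda|g|/C_0)$ almost everywhere on $E$, and $0$ almost everywhere off $E$. Therefore
\begin{equation}\label{twoconst}
\log\frac{|g(z)|}{C_0}+\lambda(2\omega(z)-1)\le\int_E\log^+\frac{e^\lambda|g|}{C_0}\,P_z\,dm\,,\qquad z\in\Omega\,.
\end{equation}

The coefficients of the $g_n$ are bounded by $2H$. By passing to subsequences, it suffices to prove the following: if $g_n\to g$ locally uniformly in the disk and $g_n\to\gamma$ weakly in $L^2(E)$, then $g=0$ if and only if $\gamma=0$. By Mazur's lemma we may replace the $g_n$ by convex combinations of later terms and assume that $g_n\to\gamma$ almost everywhere on $E$.

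If $\gamma=0$, apply \eqref{twoconst} to $g_n$, and let first $n\to\infty$ and then $\lambda\to\infty$. This gives $g=0$ on the non-empty open set $\Omega$, so $g=0$.

If $g=0$, apply \eqref{twoconst} to $g_n-g_l$, let $l\to\infty$, and take radial limits. Almost everywhere on $E$ we obtain
$$\log\frac{|g_n|}{C_0}+\lambda\le\log^+\frac{e^\lambda|g_n-\gamma|}{C_0}\,.$$
Letting $n\to\infty$ gives $|\gamma|\le C_0e^{-\lambda}$ for every $\lambda$, so $\gamma=0$.
\qed

\begin{lem}\label{vector}
Let $g_1,\ldots,g_J\in L^1(m)$. Let $x_{i,1}<\cdots<x_{i,J}$ be integers such that $x_{i,l+1}-x_{i,l}\to\infty$ as $i\to\infty$, for each $l<J$. Then
$$\liminf_{i\to\infty}\int_\T\Big|\sum_{l=1}^Jg_l(t)e^{ix_{i,l}t}\Big|\,dm\ge\frac{c_0}2\sum_{l=1}^J\frac1l\int_\T|g_l|\,dm\,.$$
\end{lem}

\textbf{Proof of Lemma \ref{vector}.}\\
Let $K_L$ be the Fej\'er kernel of degree $L$. Substitute $t=u+s$ in the integral and average with respect to $K_L(s)\,dm(s)$. Translation is continuous in $L^1$, so the integral differs from
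$$\int_\T\int_\T\Big|\sum_{l=1}^Jg_l(u)e^{ix_{i,l}(u+s)}K_L(s)\Big|\,dm(s)\,dm(u)$$
by an amount that tends to $0$ as $L\to\infty$, uniformly in $i$. Once all the gaps exceed $2L$, the inner sum, as a function of $s$, consists of $J$ disjoint blocks of $2L+1$ frequencies. The moduli of the coefficients in the $l$-th block add up to $(L+1)|g_l(u)|$. By Theorem \ref{MPS}, the inner integral is at least $(c_0/2)\sum_l|g_l(u)|/l$.
\qed

\begin{lem}\label{szego}
Let $S\subset{\mathbb R}$ be finite and $(a_j)\subset S$. If the conclusion of Lemma \ref{persist} holds, then $(a_j)$ is eventually periodic.
\end{lem}

\textbf{Proof of Lemma \ref{szego}.}\\
Replacing $E$ by the support of $m|_E$, we may assume that every subset of $E$ of full measure is dense in $E$.

\emph{Step 1. Recurrent blocks are bounded on $E$.} Call a block $(w_0,\ldots,w_L)$ recurrent if it occurs infinitely often in $(a_j)$, and associate with it the polynomial $w(z):=\sum_jw_jz^j$. If the block occurs at the positions $x_i+1\to\infty$, then
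$$|T_{x_i+L+1}-T_{x_i}|=|\Re(z^{x_i+1}w(z))|\,,$$
and this tends weak$^*$ to $(2/\pi)|w|$. By \eqref{P} and continuity,
\begin{equation}\label{word}
|w|\le2H\quad\text{on }E\,.
\end{equation}
Every sub-block of a recurrent block is recurrent, so \eqref{word} holds for all partial sums of $w$ as well.

\emph{Step 2. Limits of translates are periodic outside a finite set.} Let $X\subset S^{\mathbb Z}$ be the set of two-sided sequences all of whose blocks are recurrent. It is compact in the product topology, and it is invariant under the shift $(\tau b)_j:=b_{j+1}$ and its inverse. We claim that there is an integer $p\ge1$ such that
\begin{equation}\label{claim}
\text{for each }b\in X\text{ we have }b_j=b_{j-p}\text{ for all but finitely many }j\,.
\end{equation}

Let $L_n'\ge L_n\to\infty$ and $b^{(n)}\in X$. By \eqref{word} and Lemma \ref{KO}, the polynomials $\sum_{L_n<j\le L_n'}b_j^{(n)}z^j$ tend weakly to $0$ in $L^2(E)$. After complex conjugation, the same argument applies to negative indices. Hence the weak limits
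$$\gamma^+(b):=\lim_{L\to\infty}\sum_{j=0}^Lb_jz^j\,,\qquad\gamma^-(b):=\lim_{L\to\infty}\sum_{j=-L}^{-1}b_jz^j$$
exist in $L^2(E)$. Against each fixed test function the convergence is uniform in $b\in X$, so $\gamma^+$ and $\gamma^-$ are weakly continuous on $X$. The other implication of Lemma \ref{KO} shows that $\gamma^+(b)=\gamma^+(b')$ implies $b_0=b_0'$.

Put $\gamma:=\gamma^++\gamma^-$. Then $\gamma(\tau b)=z^{-1}\gamma(b)$, so $X_0:=\{b\in X:\gamma(b)=0\}$ is compact and invariant under $\tau^{\pm1}$. If $b,b'\in X_0$ agree at all negative indices, then $\gamma^+(b)=\gamma^+(b')$, and so $b_0=b_0'$. By compactness there is an $\ell$ such that $b_{-\ell},\ldots,b_{-1}$ determine $b_0$ for $b\in X_0$. The consecutive blocks of length $\ell$ of an element of $X_0$ therefore form a two-sided orbit of a map on a finite set. Hence every element of $X_0$ has period $p:=(|S|^\ell)!$.

Now let $b\in X$ be arbitrary. By the Riemann--Lebesgue lemma, $\gamma(\tau^nb)=z^{-n}\gamma(b)$ tends weakly to $0$ as $|n|\to\infty$. So all limit points of $\tau^nb$ as $|n|\to\infty$ lie in $X_0$. This proves \eqref{claim}.

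\emph{Step 3. The sequence itself is eventually periodic.} Put $d_j:=a_j-a_{j-p}$ for $j\ge p$. Suppose that $d_j\ne0$ exactly at the infinitely many indices $k_1<k_2<\cdots$. By a diagonal argument we let $i\to\infty$ along a subsequence such that, for every $\nu\ge0$, the value $d_{k_{i+\nu}}$ is eventually constant and the gap $k_{i+\nu+1}-k_{i+\nu}$ has a limit in ${\mathbb N}\cup\{\infty\}$.

Infinitely many of these limits are infinite. Indeed, if they were finite for all $\nu\ge\nu_0$, then a limit point of the translates $(a_{j+k_{i+\nu_0}})_j$ would be an element of $X$ violating \eqref{claim}.

The gaps with infinite limit divide the indices $k_i,k_{i+1},\ldots$ into finite groups. Let $x_{i,l}$ be the first index of the $l$-th group. For fixed $l$ and large $i$, the sum of $d_jz^j$ over this group is $z^{x_{i,l}}w_l(z)$, where the polynomial $w_l$ does not depend on $i$. The number $|w_l(0)|$ is at least the smallest distance between two elements of $S$. Moreover, $w_l$ is the difference of the polynomials of two recurrent blocks, so its partial sums are bounded by $4H$ on $E$.

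Fix a compact set $F\subset E$ of positive measure containing no $p$-th root of unity. There is a $c>0$ such that $\int_F|w_l|\,dm\ge c$ for all $l$. Otherwise a subsequence of $(w_l)$ would tend weakly to $0$ in $L^2(F)$, and Lemma \ref{KO} would force $w_l(0)\to0$ along it. Let $g_l:=w_l/(1-z^p)$ on $F$, and $g_l:=0$ elsewhere. Then $\int|g_l|\,dm\ge c/2$.

Fix $J$. Let $x_i:=k_i-1$, and let $y_i$ be the last index of the $J$-th group. On $\T$ we have
$$\Big|(1-z^p)\sum_{x_i<j\le y_i}a_jz^j-\sum_{x_i<j\le y_i}d_jz^j\Big|\le2pM\,.$$
Hence, for large $i$,
$$T_{y_i}-T_{x_i}=\Re\sum_{l=1}^Jg_lz^{x_{i,l}}+O(1)\quad\text{on }F\,,$$
where the implied constant depends on neither $i$ nor $J$. For fixed $J$ the right-hand side is bounded uniformly in $i$. So \eqref{P}, with $R$ large, gives
$$\limsup_{i\to\infty}\int_\T\Big|\sum_{l=1}^J\overline{g_l}\,z^{-x_{i,l}}+\sum_{l=1}^Jg_lz^{x_{i,l}}\Big|\,dm\le C$$
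with $C$ independent of $J$. By Lemma \ref{vector}, applied to these $2J$ terms, the left-hand side is at least $(c_0c/4)\log(2J)$. For large $J$ this is a contradiction. Thus $d_j=0$ for all large $j$.
\qed

\medskip
The next lemma deals with eventually periodic sequences. Related arguments appear in \cite{Erd1} and \cite{Bed1}.

\begin{lem}\label{periodic}
Suppose $a_j=g(j)$ for all large $j$, where $g:{\mathbb Z}\to{\mathbb R}$ is periodic and not odd. Then there is a $c>0$ such that $\NZ^*(T_n)\ge cn$ for all large $n$.
\end{lem}

\textbf{Proof of Lemma \ref{periodic}.}\\
Write $g(j)=\sum_{\zeta^p=1}\gamma_\zeta\zeta^{-j}$. Since $g$ is real, $g(j)+g(-j)=2\sum_\zeta(\Re\gamma_\zeta)\zeta^{-j}$. So there is a $\zeta=e^{i\theta}$ for which $\gamma:=\gamma_\zeta$ has non-zero real part. Summing geometric series gives, uniformly in $n$ and in $0<s\le\pi/p$,
$$2\sin(s/2)\,T_n(\theta+s)=\Im\big(\gamma e^{i(n+1/2)s}\big)-\Im\gamma+O(s)\,.$$
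As $|\gamma|>|\Im\gamma|$, there is an $s_0>0$, independent of $n$, such that the right-hand side alternates in sign at the consecutive extrema of its first term in $(0,s_0)$.
\qed

\medskip
Theorem \ref{example} needs the following classical fact about sparse polynomials, compare \cite{Hay}.

\begin{lem}\label{sparse}
Let $P\not\equiv0$ be a polynomial of degree at most $D$ with at most $s$ non-zero coefficients. Then $P$ has at most $D\,m(J)+s$ zeros, counted with multiplicities, on a closed arc $J\subset\T$.
\end{lem}

\textbf{Proof of Lemma \ref{sparse}.}\\
We may assume that $P(0)=1$ and $J\ne\T$. Enlarge $J$ by an arbitrarily small amount so that the two rays through its endpoints contain no zeros of $P$. On each ray, $\Re P$ is a non-zero real polynomial in $|z|$ with at most $s$ terms. By Descartes' rule it has at most $s-1$ positive zeros, so $\arg P$ changes by at most $\pi s$ along the ray. Now apply the argument principle to a sector of large radius.
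\qed

\medskip
The last three lemmas are for Theorem \ref{stay}. Put
$$\Lambda(w):=\frac1\pi\int_{\mathbb R}\frac{\log|w-iy|}{1+y^2}\,dy=\frac12\log\big((1+|\Re w|)^2+(\Im w)^2\big)\,.$$
The second equality is Poisson's formula in a half-plane. It shows that $|\Lambda(w)-\Lambda(w')|\le|w-w'|$ and that $\Lambda(w)\ge\frac12\log(1+|w|^2)$. For $k\ge0$ define
$$r_k:=\exp(-2^{-k})\,,\qquad\Phi_k:=\int_\T\Lambda(f(r_kz))\,dm\,,\qquad N_k:=k2^{k+1}\,.$$
Let $\Delta_s$ and $\rho(s)$ be the determinant and the rank of the matrix $(a_{i+j-1})_{i,j=1}^s$, and let $\Delta_0:=1$.

\begin{lem}\label{growth}
If $k\ge1$, $n\ge N_k$, and $T_n\not\equiv0$, then
$$\Phi_k-\Phi_{k-1}\le2^{-k}\min\{\NZ^*(T_n)/2,\ \rho(N_k)\}+2M2^{-k}\,.$$
\end{lem}

\textbf{Proof of Lemma \ref{growth}.}\\
Suppose $G$ is analytic in $|z|\le r_k$ and has the following two properties:
\begin{itemize}
\item[(a)] for almost every real $y$, the function $G-iy$ has at most $d$ zeros in $|z|<r_k$;
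\item[(b)] $\int_\T|(f-G)(r_kz)|^2\,dm\le(M2^{-k})^2$.
\end{itemize}
Apply Jensen's formula to $G-iy$ and integrate in $y$. This shows that the mean of $\Lambda(G)$ increases by at most $d\log(r_k/r_{k-1})=d2^{-k}$ between the radii $r_{k-1}$ and $r_k$. Property (b) also holds on the smaller circle. Therefore $\Phi_k-\Phi_{k-1}\le d2^{-k}+2M2^{-k}$. We make two choices of $G$, both based on the estimate
\begin{equation}\label{tail}
\sum_{j>N_k}|a_j|r_k^j\le M2^ke^{-2k}\le M2^{-k}\,.
\end{equation}

First take $G(z):=\sum_{j\le n}a_jz^j$. Then (b) follows from \eqref{tail}. For all but finitely many $y$, the curve $G(e^{it})-iy$ avoids the origin, and its real part is $T_n$. Between consecutive sign changes of $T_n$ the curve stays in a closed half-plane, so its argument changes by at most $\pi$. If there are no sign changes, its winding number is $0$. By the argument principle, (a) holds with $d=\NZ^*(T_n)/2$.

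Next consider $\Gamma:=(a_{i+j-1}r_k^{i+j-1})_{i,j\ge1}$. Its upper left corner of order $N_k$ has rank $\rho(N_k)$. Split the rest of $\Gamma$ into anti-diagonals. By \eqref{tail}, its operator norm is at most $M2^{-k}$. Let $(c_j)$ be given by Theorem \ref{AAK}, and take
$$G(z):=a_0+\sum_{j\ge1}c_j(z/r_k)^j\,.$$
Comparing the first columns of the two Hankel matrices gives (b). As $G$ is rational of degree at most $\rho(N_k)$, property (a) holds with $d=\rho(N_k)$.
\qed

\begin{lem}\label{cantor}
Suppose $S\subset{\mathbb Z}$. Let ${\mathcal A}$ be the set of integers $l\ge0$ such that $\Delta_s\ne0$ for some integer $s\in(2^{l-1},2^l]$. Then, for every $k\ge0$,
$$|{\mathcal A}\cap[0,k]|\le120\,e^{4\Phi_k}\,.$$
\end{lem}

\textbf{Proof of Lemma \ref{cantor}.}\\
Put $g(z):=f(r_kz)$ and
$$\kappa:=\exp\int_\T\tfrac12\log(1+|g|^2)\,dm\le e^{\Phi_k}\,.$$
Let $q=\sum q_jz^j$ be the outer function with $|q|=\kappa(1+|g|^2)^{-1/2}$ on $\T$ and $q(0)=1$. Let $p:=qg=\sum p_jz^j$. Then $|p|^2+|q|^2=\kappa^2$ on $\T$. Hence the numbers $e_j:=|p_j|^2+|q_j|^2$ add up to $\kappa^2$.

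Let $B_s$ be the matrix of the coefficients of $z^iw^j$, $0\le i,j<s$, in
$$q(z)q(w)\frac{g(z)-g(w)}{z-w}=q(w)\frac{p(z)-p(w)}{z-w}-p(w)\frac{q(z)-q(w)}{z-w}\,.$$
The left-hand side expresses $B_s$ as the Hankel matrix of $g$ multiplied on both sides by triangular matrices with unit diagonal. So $\det B_s=r_k^{s^2}\Delta_s$. The right-hand side expresses $B_s$ through the Hankel matrices of $p$ and $q$, each multiplied by a Toeplitz matrix of norm at most $\kappa$. So its Hilbert--Schmidt norm satisfies
$$\|B_s\|_{\rm HS}^2\le2\kappa^2\sum_{j<2s}je_j\,.$$

Let $l\in{\mathcal A}\cap[0,k]$, and choose $s\in(2^{l-1},2^l]$ with $\Delta_s\ne0$. As $\Delta_s$ is an integer, the inequality of arithmetic and geometric means for the squared singular values gives
$$\|B_s\|_{\rm HS}^2\ge s|\det B_s|^{2/s}\ge s\,r_k^{2s}\ge e^{-2}2^{l-1}\,.$$
Therefore $1\le4e^2\kappa^22^{-l}\sum_{j<2^{l+1}}je_j$. Sum this over $l\in{\mathcal A}\cap[0,k]$, and use $\sum_{l:\,2^{l+1}>j}2^{-l}\le4/j$. We obtain $|{\mathcal A}\cap[0,k]|\le16e^2\kappa^4\le120\kappa^4$.
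\qed

\medskip
The following is Kronecker's classical argument.

\begin{lem}\label{kron}
Let $s\ge0$. If $\Delta_u=0$ for all integers $u$ with $s<u\le2n$, then $\rho(n)\le s$. If $\Delta_u=0$ for all large $u$, then $(a_j)$ is eventually periodic.
\end{lem}

\textbf{Proof of Lemma \ref{kron}.}\\
Decreasing $s$ if necessary, we may assume that $s$ is an integer with $\Delta_s\ne0$. Then there are $q_1,\ldots,q_s$ such that
$$e_j:=a_j+q_1a_{j-1}+\cdots+q_sa_{j-s}$$
vanishes for $s<j\le2s$. Suppose $u>s$ and $e_j=0$ for $s<j<s+u$. Column operations then give $\Delta_u=\pm\Delta_s\,e_{s+u}^{u-s}$. By induction, $e_j=0$ for $s<j\le s+2n$. So each column of $(a_{i+j-1})_{i,j=1}^n$ after the $s$-th is a combination of earlier columns, and $\rho(n)\le s$.

If $\Delta_u=0$ for all $u>s$, then $e_j=0$ for all $j>s$. A sequence that takes finitely many values and satisfies such a recurrence is eventually periodic.
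\qed

\section{Proof of the New Results.}

\textbf{Proof of Theorem \ref{main}.}\\
Suppose the upper limit in \eqref{lower} is finite. Then the hypothesis of Lemma \ref{persist} holds with $\eps_k=C/(k(\log k)^{3+\eps})$ for large $k$ and a suitable constant $C$, because
$$\sum_k\eps_k\log^2(1/\eps_k)=O\Big(\sum_{k\ge2}\frac1{k(\log k)^{1+\eps}}\Big)<\infty\,.$$
By Lemmas \ref{persist} and \ref{szego}, the sequence $(a_j)$ is eventually periodic. This contradicts the assumption.
\qed

\medskip
\textbf{Proof of Corollary \ref{odd}.}\\
If $(a_j)$ is not eventually periodic, use Theorem \ref{main}. Otherwise use Lemma \ref{periodic}. For the last assertion, note that an odd periodic function vanishes at all multiples of its period.
\qed

\medskip
\textbf{Proof of Corollary \ref{conrey}.}\\
Let $(a_j)$ be the indicator sequence of $\{n_1,n_2,\ldots\}$. A non-negative odd function is identically zero, so Corollary \ref{odd} applies. For $n_N\le n<n_{N+1}$ we have $T_n=C_N$ and $n\ge n_N\ge N-1$. It remains to note that $x/(\log x\,(\log\log x)^{3+\eps})$ is increasing for large $x$, and that the upper limit in \eqref{lower} is infinite.
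\qed

\medskip
\textbf{Proof of Theorem \ref{example}.}\\
The set $B$ is infinite and has density zero. Hence $(a_j)$ is not eventually periodic, and the last assertion of the theorem follows from the first bound with $u=1$ and $v=0$. For $j\ge2$ put
$$q_j:=((j-1)!)^{12}\,,\qquad\lambda_j:=j^6q_j\,,\qquad Y_j(t):=\sum_{\nu=0}^{j-1}\cos((\lambda_j+\nu q_j)t)\,.$$
Note that $q_2=1$ and $q_{j+1}=j^6\lambda_j$. Let $k$ be large, let $\lambda_k\le n<\lambda_{k+1}$, and put $S_k:=\sum_{j=2}^{k-1}Y_j$. Summing two geometric series gives
$$|T_n(t)-(v-u)S_k(t)|\le\frac{|u|}{|\sin(t/2)|}+\frac{|v-u|}{|\sin(q_kt/2)|}\,.$$
Hence all zeros of $T_n$ lie in $E_1\cup E_{q_k}$, where
$$E_\omega:=\{t\in\T:|S_k(t)\sin(\omega t/2)|\le A\}\,,\qquad A:=2+\frac{2|u|}{|v-u|}\,.$$
We first show that
\begin{equation}\label{small}
m(E_\omega)=O\Big(\frac{\log k}k\Big)\,,\qquad\omega\in\{1,q_k\}\,.
\end{equation}

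Regard $t$ as uniformly distributed in $[0,2\pi)$, and let $\{\cdot\}$ denote the fractional part. The numbers
$$\alpha_j:=\lfloor j^6\{q_jt/2\pi\}\rfloor\,,\qquad\beta_j:=\lfloor j^6\{\lambda_jt/2\pi\}\rfloor\,,\qquad j\ge2\,,$$
are the digits of $t/2\pi$ in the mixed base $2^6,2^6,3^6,3^6,\ldots$. So they are independent and uniformly distributed. Let $\xi_j,\eta_j$ be further independent random variables, uniform in $[0,1)$. Put
$$\phi_j:=2\pi j^{-6}(\alpha_j+\xi_j)\,,\quad\psi_j:=2\pi j^{-6}(\beta_j+\eta_j)\,,\quad\widetilde Y_j:=\sum_{\nu=0}^{j-1}\cos(\psi_j+\nu\phi_j)\,.$$
The angles $\phi_j,\psi_j$ are independent and uniform in $[0,2\pi)$, and
\begin{equation}\label{couple}
\sum_{j\ge2}|Y_j-\widetilde Y_j|\le2\pi\sum_{j\ge2}j^{-4}<1\,.
\end{equation}

Averaging over $\psi_j$ gives
$${\mathbb E}e^{iy\widetilde Y_j}={\mathbb E}J_0(y\varrho_j)\,,\qquad\varrho_j:=\Big|\frac{\sin(j\phi_j/2)}{\sin(\phi_j/2)}\Big|\,,$$
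where $J_0$ is the Bessel function. Let $2\pi/j\le|y|\le1$. On at least one third of the interval $0<\phi_j\le|y|$ we have $|\sin(j\phi_j/2)|\ge1/2$, and there $|y|\varrho_j\ge1$. Since $|J_0|\le1$ and $\sup_{|x|\ge1}|J_0(x)|<1$, it follows that $|{\mathbb E}e^{iy\widetilde Y_j}|\le e^{-c|y|}$ with an absolute constant $c>0$. Applying Theorem \ref{Ess} to $U:=\sum_{k/2\le j<k}\widetilde Y_j$, we get
\begin{equation}\label{conc}
\sup_x{\mathbb P}(x\le U\le x+1)=O(1/k)\,.
\end{equation}

Let $1/k\le\delta\le1$. The event $|\sin(\omega t/2)|\le\delta$ is contained in an event of probability $O(\delta)$ that depends only on digits whose indices lie outside $[k/2,k)$. For $\omega=q_k$, the event itself depends only on the digits with $j\ge k$. For $\omega=1$, the digits with $j<k/2$ determine $t$ to within $1/k$. Condition on all the variables with indices outside $[k/2,k)$. Then \eqref{couple} and \eqref{conc} give
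$${\mathbb P}\big(|\sin(\omega t/2)|\le\delta\,,\ |S_k(t)|\le2A/\delta\big)=O\Big(\delta\cdot\frac1{\delta k}\Big)=O(1/k)\,.$$
Sum this over the $O(\log k)$ values $\delta=2^{-l}\ge1/k$, and add the probability $O(1/k)$ of the event $|\sin(\omega t/2)|\le1/k$. This proves \eqref{small}.

The function $S_k^2(t)\sin^2(\omega t/2)$ is a trigonometric polynomial of degree at most $2q_k$. So $E_\omega$ consists of $O(q_k)$ closed arcs, some of which may be points. Also, $z^n(z-1)T_n$ is a non-zero polynomial in $z$ of degree at most $2n+1$ with $O(k^2)$ non-zero coefficients. Lemma \ref{sparse} and \eqref{small} now give
$$\NZ(T_n)=O\Big(\frac{n\log k}k+k^2q_k\Big)=O\Big(\frac{n\log k}k\Big)\,,$$
since $k^2q_k=\lambda_k/k^4\le n/k^4$. Finally, $\log n$ is comparable to $k\log k$, and the theorem follows.
\qed

\medskip
\textbf{Proof of Theorem \ref{stay}.}\\
By Lemma \ref{periodic} we may assume that $(a_j)$ is not eventually periodic. Suppose the assertion is false. Then for every large $k$ there is an $n\ge N_k$ with
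$$\NZ^*(T_n)<\frac{N_k}{20\log^2N_k}\le\frac{2^{k+1}}{8k}\,.$$
Lemma \ref{growth} gives, for all large $k$,
\begin{equation}\label{rec}
\Phi_k-\Phi_{k-1}\le\min\Big\{\frac1{8k},\ 2^{-k}\rho(N_k)\Big\}+2M2^{-k}\,.
\end{equation}
In particular $\Phi_k\le\frac18\log k+O(1)$. By Lemma \ref{cantor},
\begin{equation}\label{few}
|{\mathcal A}\cap[0,k]|=O(k^{1/2})\,.
\end{equation}

Call $k$ exceptional if $|k-l|\le3\log_2k$ for some $l\in{\mathcal A}$. By \eqref{few}, there are $O(x^{1/2}\log x)$ exceptional integers up to $x$. So the sum of their reciprocals converges. If $k$ is large and not exceptional, then $\Delta_s=0$ for $2^k/k^2<s\le2N_k$, and Lemma \ref{kron} gives $2^{-k}\rho(N_k)\le k^{-2}$.

Thus the right-hand side of \eqref{rec} is summable, and $\Phi_k$ is bounded above. A second application of Lemma \ref{cantor} shows that ${\mathcal A}$ is finite. By Lemma \ref{kron}, the sequence $(a_j)$ is eventually periodic. This contradiction completes the proof.
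\qed

\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, \emph{Sur les s\'eries de Dirichlet}, Ann. Sci. \'Ecole Norm. Sup. (3) 66 (1949), 263--310.

\bibitem{Bed1} B. Bedert, \emph{On the zeros of reciprocal Littlewood polynomials}, arXiv:2312.04454.

\bibitem{Bed2} B. Bedert, \emph{An improved lower bound for a problem of Littlewood on the zeros of cosine polynomials}, arXiv:2407.16075.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Lower bounds for the number of zeros of cosine polynomials in the period: a problem of Littlewood}, Acta Arith. 128 (2007), 377--384.

\bibitem{BEFL} P. Borwein, T. Erd\'elyi, R. Ferguson, and R. Lockhart, \emph{On the zeros of cosine polynomials: solution to a problem of Littlewood}, Ann. of Math. (2) 167 (2008), 1109--1117.

\bibitem{BS} J. Breuer and B. Simon, \emph{Natural boundaries and spectral theory}, Adv. Math. 226 (2011), 4902--4920.

\bibitem{Can} D.G. Cantor, \emph{Power series with integral coefficients}, Bull. Amer. Math. Soc. 69 (1963), 362--366.

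\bibitem{DS} R.J. Duffin and A.C. Schaeffer, \emph{Power series with bounded coefficients}, Amer. J. Math. 67 (1945), 141--154.

\bibitem{Erd1} T. Erd\'elyi, \emph{The number of unimodular zeros of self-reciprocal polynomials with coefficients in a finite set}, Acta Arith. 176 (2016), 177--200.

\bibitem{Erd2} T. Erd\'elyi, \emph{Improved lower bound for the number of unimodular zeros of self-reciprocal polynomials with coefficients in a finite set}, arXiv:1702.05823.

\bibitem{Ess} C.G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete 5 (1966), 210--216.

\bibitem{HJ} V. Havin and B. J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, Berlin, 1994.

\bibitem{Hay} W.K. Hayman, \emph{Angular value distribution of power series with gaps}, Proc. London Math. Soc. (3) 24 (1972), 590--624.

\bibitem{JS} T. Ju\v skevi\v cius and J. Sahasrabudhe, \emph{Cosine polynomials with few zeros}, Bull. London Math. Soc. 53 (2021), 877--892.

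\bibitem{Kon1} S.V. Konyagin, \emph{On a problem of Littlewood}, Math. USSR Izv. 18 (1981), 205--225.

\bibitem{Kon2} S.V. Konyagin, \emph{On zeros of sums of cosines}, Math. Notes 108 (2020), 538--541.

\bibitem{Lit} J.E. Littlewood, \emph{Some Problems in Real and Complex Analysis}, Heath, Lexington, Massachusetts, 1968.

\bibitem{MPS} O.C. McGehee, L. Pigno, and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. (2) 113 (1981), 613--618.

\bibitem{New} D.J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. 11 (1964), 11--14.

\bibitem{Pel} V.V. Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{Sah} J. Sahasrabudhe, \emph{Counting zeros of cosine polynomials: on a problem of Littlewood}, Adv. Math. 343 (2019), 495--521.

\bibitem{Sal} R. Salem, \emph{Power series with integral coefficients}, Duke Math. J. 12 (1945), 153--172.

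\bibitem{Sze} G. Szeg\H o, \emph{\"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten}, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1922), 88--91.

\end{thebibliography}
\end{document}
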